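\documentclass{amsart}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage{upgreek}

\newcommand{\id}{\textnormal{id}}
\newcommand{\mc}{\mathcal}
\newcommand{\I}{\mathbbm{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Q}{\mathrm{Q}}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\LL}{L}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\SU}{SU}

\newtheorem{theorem}{Theorem}[section]
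\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title{The semifinite part of a compact quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the von Neumann algebra of an arbitrary compact quantum group is semifinite and when it is of type III, by expressing the Haar measure of its semifinite part through the eigenvalues of the operators $\rho_\pi$. This measure is always zero or the reciprocal of an integer, and all such values occur. For compact matrix quantum groups we also prove that uncountably many inner modular automorphisms force semifiniteness, and that factors of type $\mathrm{III}_0$ nevertheless appear.
\end{abstract}

\maketitle

\section{Introduction}

The von Neumann algebra of a compact group, or of the dual of a discrete group, is finite. For a compact quantum group $\GG$ this remains true only in the Kac case. In general every finite dimensional unitary representation $\pi$ comes with a positive invertible operator $\rho_\pi$, and these operators govern both the modular group $(\sigma_t)_{t\in\RR}$ of the Haar integral $h$ and the scaling group $(\tau_t)_{t\in\RR}$ \cite{NeshveyevTuset}. About each of the two groups one can ask when it is inner.

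For the scaling group the answer is now known. Krajczok and Sołtan introduced the set of inner scaling times as an analogue of Connes' invariant $T$ \cite{KSExamples}, and conjectured that for second countable $\GG$ it equals $\RR$ only in the Kac case \cite{KSInvariants}. Krajczok has recently proved this \cite{KrajczokScaling}.

For the modular group the question asks for the type of $\LL^{\infty}(\GG)$, and so far it has been answered family by family. The $q$-deformations of compact Lie groups give algebras of type I (see \cite[Section 4]{KSInvariants}), and certain bicrossed products give the injective factor of type $\mathrm{II}_\infty$ \cite{KrajczokWasilewski}. Factors of type III come from non-Kac free unitary quantum groups \cite{DFY}, from many free orthogonal ones \cite{VaesVergnioux}, and from infinite products \cite{KSExamples}. To our knowledge no general criterion has been available. We give one here.

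For $\pi\in\Irr(\GG)$ let $\rho_{\pi,1},\dotsc,\rho_{\pi,\dim(\pi)}$ be the eigenvalues of $\rho_\pi$, and let $d_\pi=\Tr(\rho_\pi)=\Tr(\rho_\pi^{-1})$ be the quantum dimension. Define probability measures on $\RR$ by
\[
\mu_\pi=\frac{1}{d_\pi}\sum_{j}\rho_{\pi,j}\,\delta_{\log\rho_{\pi,j}},\qquad
\nu_\pi=\frac{1}{d_\pi^2}\sum_{i,j}\frac{\rho_{\pi,j}}{\rho_{\pi,i}}\,\delta_{\log(\rho_{\pi,i}\rho_{\pi,j})}.
\]
Thus $\nu_\pi$ is the law of $Y-Y'$, where $Y,Y'$ are independent with laws $\mu_\pi,\mu_{\overline{\pi}}$. Let $z_\GG$ be the largest central projection for which $z_\GG\LL^\infty(\GG)$ is semifinite.

\medskip
\textbf{Theorem A}. For every compact quantum group $\GG$,
\[
h(z_\GG)=\lim_{R\to\infty}\;\inf_{\pi\in\Irr(\GG)}\nu_\pi([-R,R]),
\]
and this number is either $0$ or $1/m$ for an integer $m\ge1$. In particular, $\LL^\infty(\GG)$ is semifinite if and only if the family $(\nu_\pi)_{\pi\in\Irr(\GG)}$ is tight, and it is of type III if and only if $\inf_\pi\nu_\pi([-R,R])=0$ for every $R>0$.
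\medskip

No countability, factoriality or amenability is assumed. For matrix quantum groups much more is true. Recall that $T(\LL^\infty(\GG))$ is the group of those $t\in\RR$ for which $\sigma_t$ is inner.

\medskip
\textbf{Theorem B}. Let $\GG$ be a compact matrix quantum group and let $\Gamma\subseteq\RR_{>0}$ be the group generated by the eigenvalues of the operators $\rho_\pi$. The following are equivalent:
\begin{enumerate}
\item $\LL^\infty(\GG)$ is semifinite;
\item $T(\LL^\infty(\GG))$ is uncountable;
\item $\sup_{\pi\in\Irr(\GG)}\int x^2\md\nu_\pi(x)<\infty$;
\item $h=\tr(D\,\cdot\,)$ for a normal semifinite faithful trace $\tr$ and a diagonalizable operator $D$ with eigenvalues in $\Gamma$, such that $\tr(D^s)<\infty$ for all $s$ in a neighbourhood of $1$.
\end{enumerate}
If they hold, then there is $C>0$ such that $d_\pi\le C\max_{\lambda>0}\lambda\dim\ker(\rho_\pi-\lambda)$ for all $\pi\in\Irr(\GG)$.
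\medskip

The last assertion says that in every irreducible representation one eigenspace carries a fixed proportion of the quantum dimension, as the highest weight space does for a $q$-deformation. Theorem B also shows that no factor of type $\mathrm{III}_0$ with uncountable invariant $T$ comes from a compact matrix quantum group. The implication $(2)\Rightarrow(1)$ fails for second countable quantum groups (Remark \ref{rem:products}).

Our last result shows that Theorem A is sharp in two ways: all the values of $h(z_\GG)$ which it allows are attained, and the operators $\rho_\pi$ do not determine the subtype of a type III factor.

\medskip
\textbf{Theorem C}.
\begin{enumerate}
\item For every $m\ge1$ there is a compact matrix quantum group $\GG$ with $h(z_\GG)=1/m$. In particular, $\LL^\infty(\GG)$ can have both a semifinite and a type III summand.
\item For every $\lambda\in[0,1)$ there is a compact matrix quantum group $\GG_\lambda$ such that $\LL^\infty(\GG_\lambda)$ is a factor of type $\mathrm{III}_\lambda$. For $\lambda\in(0,1)$ these can be chosen to have the same fusion rules and the same eigenvalues of the operators $\rho_\pi$.
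\end{enumerate}
\medskip

The examples of type $\mathrm{III}_0$ in \cite{KSExamples} are built from infinite products, and we do not know of earlier ones among matrix quantum groups.

Let us indicate where the ideas come from. As in \cite{KrajczokScaling}, we average over conjugation by matrix elements, with weights that preserve $h$; averages of this kind were used earlier in \cite{VaesVergnioux}. The formula in Theorem A is modelled on the theorem of Moore and Schmidt that a tight real cocycle is a coboundary \cite{MooreSchmidt}. What makes it explicit here is that the orthogonality relations compute the distribution of the cocycle. For Theorem B we apply Izumi's Poisson integral \cite{Izumi} to an implementing unitary, and follow it along a random walk on the dual of $\GG$, of the kind introduced by Biane \cite{Biane}. The new step is to run two copies of the walk through the same sequence of irreducible representations. The difference of their weights is then a martingale with finitely many possible increments, and we show that it jumps only finitely often. Theorem C uses a change of fibre functor \cite{BDV} and a deformation in the sense of Rieffel and Wang \cite{Wang}.

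\section{Proof of Theorem A}\label{sec:A}

Our reference for compact quantum groups is \cite{NeshveyevTuset}, and all representations are unitary and finite dimensional. Put $\M=\LL^\infty(\GG)$, $z=z_\GG$ and $\|x\|_2=h(x^*x)^{1/2}$, and let $\Q\subseteq\M$ be the centralizer of $h$. Matrix elements $U_{i,j}=U^\pi_{i,j}$ of a representation $\pi$ are always taken in an orthonormal basis of $\mc{H}_\pi$ consisting of eigenvectors of $\rho_\pi$. We abbreviate $\rho_i=\rho_{\pi,i}$ and $a_{i,j}=\log(\rho_i\rho_j)$. For $t\in\RR$ and $x\in\M$ one has
\begin{equation}\label{eq:basic}
\sigma_t(U_{i,j})=e^{\ii ta_{i,j}}U_{i,j},\qquad
h(U_{i,j}^*x)=e^{-a_{i,j}}h(xU_{i,j}^*),\qquad
\sum_i\rho_iU_{i,j}U_{i,l}^*=\delta_{j,l}\,\rho_j\I .
\end{equation}
If $\pi$ is irreducible, then also
\begin{equation}\label{eq:orth}
h(U_{i,j}^*U_{i,j})=\frac{1}{\rho_id_\pi}.
\end{equation}
The operators $\rho_\pi$ commute with intertwiners and satisfy $\rho_{\pi\otimes\kappa}=\rho_\pi\otimes\rho_\kappa$. The eigenvalues of $\rho_{\overline\pi}$ are the numbers $\rho_i^{-1}$.

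For any representation $\pi$ and any central projection $p\in\M$ define a map on $\M$ and a measure on $\RR$ by
\[
P_\pi(x)=\sum_{i,j}\frac{\rho_j}{d_\pi}U_{i,j}^*xU_{i,j},\qquad
\nu^p_\pi=\sum_{i,j}\frac{\rho_j}{d_\pi}h(pU_{i,j}^*U_{i,j})\,\delta_{a_{i,j}} .
\]
Neither depends on the choice of the basis. The map $P_\pi$ is unital and completely positive, it preserves $\Q$, and $h\circ P_\pi=h$ by the second formula in \eqref{eq:basic}. Moreover $P_\kappa P_\pi=P_{\pi\otimes\kappa}$. The measure $\nu^p_\pi$ has total mass $h(p)$, and
\begin{equation}\label{eq:convex}
\nu^p_{\pi\oplus\kappa}=\frac{d_\pi\nu^p_\pi+d_\kappa\nu^p_\kappa}{d_\pi+d_\kappa}.
\end{equation}
For irreducible $\pi$, equation \eqref{eq:orth} gives $\nu_\pi=\nu^{\I}_\pi=\nu^z_\pi+\nu^{\I-z}_\pi$. We will prove that these two summands behave in opposite ways.

\begin{proposition}\label{prop:two}
Let $\GG$ be a compact quantum group.
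\begin{enumerate}
\item Write $h|_{z\M}=\tr(e^X\,\cdot\,)$, where $\tr$ is a normal semifinite faithful trace on $z\M$ and $X$ is self-adjoint and affiliated with $z\M$. Then for every representation $\pi$ and every Borel set $B\subseteq\RR$,
\[
\nu^z_\pi\bigl(\RR\setminus(B-B)\bigr)\le 2h\bigl(z-\chi_B(X)\bigr).
\]
\item Let $\mc{F}$ be a family of representations which is closed under tensor products, and such that every irreducible representation is contained in one of its members. Then for every $R>0$,
\[
\inf_{\pi\in\mc{F}}\nu^{\I-z}_\pi([-R,R])=0 .
\]
\end{enumerate}
\end{proposition}

We also need a short observation. The connection between Connes' invariant and symmetry of the spectra of $\rho_\pi$ was already considered in \cite[Section 5]{KSExamples}.

\begin{lemma}\label{lem:sym}
Suppose that for all $t$ in a subset of $\RR$ with an accumulation point there is $u\in\M$ such that $h(u)\neq0$ and $ux=\sigma_t(x)u$ for $x\in\M$. Then $\mu_\pi=\mu_{\overline\pi}$ for all $\pi\in\Irr(\GG)$.
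\end{lemma}

\begin{proof}
For such $t$ and $u$, unitarity of $U$ and \eqref{eq:basic} give
\[
\Tr(\rho_\pi^{1+\ii t})h(u)=\sum_{i,j}\rho_j^{1+\ii t}h(U_{i,j}^*U_{i,j}u)
=\sum_{i,j}\rho_i^{-1-\ii t}h(uU_{i,j}U_{i,j}^*)=\Tr(\rho_\pi^{-1-\ii t})h(u).
\]
So the Fourier transforms of $\mu_\pi$ and $\mu_{\overline\pi}$ agree at $t$. Both are entire functions, hence they agree everywhere.
\end{proof}

Before proving Proposition \ref{prop:two}, let us see how the theorem follows from it.

\begin{proof}[Proof of Theorem A]
Part (1) with $B=[-R/2,R/2]$, and part (2) for the family of all representations together with \eqref{eq:convex}, give
\begin{equation}\label{eq:twolimits}
\lim_{R\to\infty}\sup_{\pi\in\Irr(\GG)}\nu^z_\pi(\RR\setminus[-R,R])=0,\qquad
\inf_{\pi\in\Irr(\GG)}\nu_\pi^{\I-z}([-R,R])=0\quad(R>0).
\end{equation}
As $\nu_\pi=\nu^z_\pi+\nu_\pi^{\I-z}$ and $\nu^z_\pi(\RR)=h(z)$, the formula for $h(z)$ follows.

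Assume now that $c=h(z)>0$. Lemma \ref{lem:sym} applies to $u=e^{\ii tX}\in z\M$ for small $t$, so $\mu_\pi=\mu_{\overline\pi}$ for all $\pi$. Fix $0<\varepsilon<c/4$. By \eqref{eq:twolimits} we can choose first $R$ and then $\pi\in\Irr(\GG)$ so that
\[
\nu^z_\pi(\RR\setminus[-R,R])\le\varepsilon^2,\qquad \nu_\pi^{\I-z}([-2R,2R])\le\varepsilon^2 .
\]
Let $r\in\{R,2R\}$. For $y=\log\rho_j$, equation \eqref{eq:orth} and the equality $\mu_\pi=\mu_{\overline\pi}$ yield
\[
\mu_\pi([y-r,y+r])=\sum_{i\,:\,|a_{i,j}|\le r}h(U_{i,j}^*U_{i,j}),\qquad\textnormal{whereas}\qquad c=\sum_ih(zU_{i,j}^*U_{i,j}).
\]
Subtracting, and summing over $j$ with weights $\rho_j/d_\pi$, we get
\[
\int\bigl|\mu_\pi([y-r,y+r])-c\bigr|\md\mu_\pi(y)\le\nu_\pi^{\I-z}([-r,r])+\nu^z_\pi(\RR\setminus[-r,r])\le2\varepsilon^2 .
\]
Let $A$ be the set of atoms $y$ of $\mu_\pi$ at which the integrand is at most $\varepsilon$ for both values of $r$. Then $\mu_\pi(A)\ge1-4\varepsilon$. Choose a maximal subset $\{y_1,\dotsc,y_m\}\subseteq A$ with mutual distances greater than $2R$. The intervals $[y_k-R,y_k+R]$ are disjoint, and the intervals $[y_k-2R,y_k+2R]$ cover $A$. Therefore
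\[
\frac{1-4\varepsilon}{c+\varepsilon}\le m\le\frac{1}{c-\varepsilon}.
\]
Letting $\varepsilon\to0$ we conclude that $1/c$ is an integer.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
(1) The unitaries $e^{\ii tX}$ implement $\sigma_t$ on $z\M$. Hence $X$ is affiliated with $z\Q$, and \eqref{eq:basic} implies that $f(X)U_{i,j}=U_{i,j}f(X+a_{i,j})$ for every bounded Borel function $f$. Put $e=\chi_B(X)\le z$. Then $eU_{i,j}e=0$ unless $a_{i,j}\in B-B$. Since $e\in\Q$,
\[
h(eP_\pi(e))=\sum_{i,j}\frac{\rho_j}{d_\pi}h(eU_{i,j}^*eU_{i,j}e)\le\nu^z_\pi(B-B).
\]
On the other hand $P_\pi(z)=z$, so
\[
h(eP_\pi(e))=h(e)-h(eP_\pi(z-e))\ge h(e)-h(z-e)=h(z)-2h(z-e).
\]

(2) Suppose that the infimum is some $c>0$. We will find a non-zero semifinite summand of $(\I-z)\M$, which is absurd.

Equip $\N=\Q\bar\otimes\LL^\infty(\RR)$ with the trace $\varphi=h\otimes\int_\RR$, and let $\theta_a$ be the translation $(\theta_aF)(s)=F(s+a)$. Writing $U_{i,j}$ for $U_{i,j}\otimes\I$, define
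\[
\widetilde P_\pi(F)=\sum_{i,j}\frac{\rho_j}{d_\pi}U_{i,j}^*\,\theta_{a_{i,j}}(F)\,U_{i,j}\qquad(F\in\N).
\]
These are unital completely positive maps on $\N$ which preserve $\varphi$, so they are contractions on $\LL^2(\N,\varphi)$. They satisfy $\widetilde P_\kappa\widetilde P_\pi=\widetilde P_{\pi\otimes\kappa}$.

Let $F_0=(\I-z)\otimes\chi_{[0,R+1]}$, and let $\mc{K}\subseteq\LL^2(\N,\varphi)$ be the closed convex hull of $\{\widetilde P_\pi(F_0)\mid\pi\in\mc{F}\}$. Every $F\in\mc{K}$ satisfies
\begin{equation}\label{eq:K}
0\le F\le(\I-z)\otimes\I,\qquad \bigl(\id\otimes\textstyle\int_J\bigr)(F)\le(R+1)\I,\qquad\varphi(FF_0)\ge c,
\end{equation}
where $J$ is any bounded interval. Indeed, these conditions are convex and closed in $\LL^2(\N,\varphi)$, and they hold for $F=\widetilde P_\pi(F_0)$. For the last one, note that $[0,R+1]$ meets its translate by $a\in[-R,R]$ in a set of measure at least $1$, so that $\varphi(\widetilde P_\pi(F_0)F_0)\ge\nu^{\I-z}_\pi([-R,R])$.

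Let $F$ be the unique element of minimal norm in $\mc{K}$. By \eqref{eq:K} it is a non-zero positive element of $\N$. For $\pi\in\mc{F}$ the contraction $\widetilde P_\pi$ maps $\mc{K}$ into itself, hence it fixes $F$. Consequently
\begin{equation}\label{eq:square}
\begin{split}
\sum_{i,j}\frac{\rho_j}{d_\pi}\bigl|\theta_{a_{i,j}}(F)U_{i,j}-U_{i,j}F\bigr|^2
&=\widetilde P_\pi(F^*F)-\widetilde P_\pi(F^*)F-F^*\widetilde P_\pi(F)+F^*F\\
&=\widetilde P_\pi(F^*F)-F^*F .
\end{split}
\end{equation}
The right hand side has trace zero, so $\theta_{a_{i,j}}(F)U_{i,j}=U_{i,j}F$. By the assumption on $\mc{F}$, this holds for the matrix elements of every irreducible representation.

For $r\in\RR\cup\{\infty\}$ put $K(r)=(\id\otimes\int_{-\infty}^r)(F)$. By \eqref{eq:K} this is a well defined element of $(\I-z)\Q$, which is increasing and norm continuous in $r\in\RR$. It tends strongly to $0$ as $r\to-\infty$, and to $K(\infty)\ne0$ as $r\to\infty$. Moreover
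\begin{equation}\label{eq:cdf}
K(r+a_{i,j})U_{i,j}=U_{i,j}K(r).
\end{equation}
Hence $K(\infty)$ is central in $\M$; let $p\le\I-z$ be its support. The elements $U_{i,j}$ with $a_{i,j}=0$ span a weak$^*$ dense subspace of $\Q$, namely the image of $\Pol(\GG)$ under the $h$-preserving conditional expectation. So \eqref{eq:cdf} also shows that all $K(r)$ belong to the centre of $\Q$, and in particular commute with each other.

It follows that the projections
\[
e(r)=\chi_{(0,\infty)}\bigl(K(r)-\tfrac12K(\infty)\bigr)\qquad(r\in\RR)
\]
form an increasing, left continuous family with limits $0$ at $-\infty$ and $p$ at $+\infty$. Thus $e(r)=\chi_{(-\infty,r)}(X_0)$ for a self-adjoint operator $X_0$ affiliated with $p\M$. Equation \eqref{eq:cdf} gives $e(r+a_{i,j})U_{i,j}=U_{i,j}e(r)$, and therefore
\[
e^{\ii tX_0}U_{i,j}=e^{\ii ta_{i,j}}U_{i,j}e^{\ii tX_0}\qquad(t\in\RR).
\]
The modular group of $p\M$ is thus implemented by a strongly continuous group of unitaries in $p\M$. By \cite[Theorem VIII.3.14]{Takesaki}, $p\M$ is semifinite.
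\end{proof}

\section{Proof of Theorem B}\label{sec:B}

In this section $\GG$ is a compact matrix quantum group. Fix a representation $\kappa$ such that every irreducible representation is contained in some $\kappa^{\otimes n}$, and put $\nu_n=\nu^{\I}_{\kappa^{\otimes n}}$. By \eqref{eq:convex},
\begin{equation}\label{eq:nun}
\nu_n=\sum_{\pi\in\Irr(\GG)}m_n(\pi)\nu_\pi,\qquad\textnormal{where}\qquad m_n(\pi)=\frac{d_\pi}{d_\kappa^n}\dim\operatorname{Mor}(\pi,\kappa^{\otimes n}).
\end{equation}
The main work lies in the following statement.

\begin{proposition}\label{prop:walk}
If $T(\M)$ is uncountable, then $(\nu_n)_{n\in\NN}$ converges in total variation to a probability measure $\nu_\infty$. This measure is concentrated on $\log\Gamma$, and $\int e^{\varepsilon|x|}\md\nu_\infty(x)<\infty$ for some $\varepsilon>0$.
\end{proposition}

\begin{proof}[Proof of Theorem B]
The implication $(1)\Rightarrow(2)$ is clear, and $(3)\Rightarrow(1)$ follows from Theorem A. If (4) holds and $X=\log D$, then $h(e^{\varepsilon|X|})<\infty$ for some $\varepsilon>0$. By Proposition \ref{prop:two}(1) the measures $\nu_\pi$ then have uniformly exponential tails, which gives (3).

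Assume (2). The sequence $(\nu_n)$ is tight by Proposition \ref{prop:walk}, so Proposition \ref{prop:two}(2) for $\mc{F}=\{\kappa^{\otimes n}\mid n\in\NN\}$ forces $z=\I$. Write $h=\tr(e^X\,\cdot\,)$ and $u_t=e^{\ii tX}\in\Q$. Since $u_tU_{i,j}=e^{\ii ta_{i,j}}U_{i,j}u_t$, we have
\[
\int e^{\ii tx}\md\nu_n(x)=h\bigl(P_\kappa^n(u_t)u_t^*\bigr).
\]
By the mean ergodic theorem the Ces\`aro averages of $P^n_\kappa(u_t)$ converge in $\|\cdot\|_2$ to an element of $\Q$ fixed by $P_\kappa$. The computation \eqref{eq:square}, without the translations, shows that this element commutes with all $U^\kappa_{i,j}$, so it is central. As $P_\kappa$ preserves $h$ and is linear over the centre, the limit equals $E(u_t)$, where $E$ is the $h$-preserving conditional expectation onto the centre of $\M$. Hence
\begin{equation}\label{eq:limit}
\int e^{\ii tx}\md\nu_\infty(x)=h\bigl(|E(u_t)|^2\bigr)\qquad(t\in\RR).
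\end{equation}

Identify the centre, together with $h$, with $\LL^\infty(\Omega,\mathrm{d}\omega)$ for a standard probability space. Let $(\eta_\omega)_{\omega\in\Omega}$ be the conditional distribution of $X$, so that $E(f(X))(\omega)=\int f\md\eta_\omega$. By \eqref{eq:limit}, $\nu_\infty$ is the image of $\int_\Omega\eta_\omega\otimes\eta_\omega\md\omega$ under $(x,y)\mapsto x-y$. Let $g(x)=e^{\varepsilon|x|}$ for $x\in\log\Gamma$ and $g(x)=\infty$ otherwise, with $\varepsilon$ from Proposition \ref{prop:walk}. If $c(\omega,\cdot)$ denotes the quantile function of $\eta_\omega$, then
\[
\int_0^1\!\int_\Omega\int_\RR g\bigl(x-c(\omega,v)\bigr)\md\eta_\omega(x)\md\omega\md v=\int g\md\nu_\infty<\infty .
\]
Pick $v$ for which the inner double integral is finite, and regard $c=c(\cdot,v)$ as a self-adjoint operator affiliated with the centre. Then $h(g(X-c))<\infty$. So (4) holds for the trace $\tr(e^c\,\cdot\,)$ and the operator $D=e^{X-c}$.

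Finally, assume (4) and choose a finite set $B$ with $h(\chi_B(\log D))\ge3/4$. Proposition \ref{prop:two}(1) gives $\nu_\pi(B-B)\ge1/2$, so $\nu_\pi$ has an atom of mass at least $1/(2|B|^2)$. Since $\nu_\pi$ is the convolution of $\mu_\pi$ with a probability measure, the same is true of $\mu_\pi$. This is the last assertion, with $C=2|B|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:walk}]
\emph{Step 1: an implementing unitary close to $\I$.}
For each $t\in T(\M)$ choose a unitary $v_t$ implementing $\sigma_t$. The pairs $(t,v_t)$ form an uncountable subset of the separable space $\RR\times\LL^2(\GG)$, so one of them, say $(s,v_s)$, is a limit of other pairs $(s_n,v_{s_n})$. The unitaries $v_s^*v_{s_n}$ implement $\sigma_{s_n-s}$ and converge to $\I$ in $\|\cdot\|_2$, while $0\neq s_n-s\to0$. By Lemma \ref{lem:sym},
\begin{equation}\label{eq:sym}
\mu_\pi=\mu_{\overline\pi}\qquad(\pi\in\Irr(\GG)).
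\end{equation}
Put $L=\max_{k,l}|\log\rho_{\kappa,k}-\log\rho_{\kappa,l}|$ and $\delta=1/400$. For the rest of the proof we fix $t\neq0$ and a unitary $u$ implementing $\sigma_t$ such that
\[
|t|L\le1,\qquad\|u-\I\|_2\le\delta .
\]

\emph{Step 2: its Poisson integral.}
For a representation $\pi$ let
\[
\Theta_\pi=(\id\otimes h)\bigl(U^{\pi*}(\I\otimes u)U^\pi\bigr)\in\B(\mc{H}_\pi).
\]
These operators are contractions and commute with intertwiners. With $\psi=\Tr(\rho_\kappa\,\cdot\,)/d_\kappa$, the equality $h\circ P_\kappa=h$ gives
\begin{equation}\label{eq:harm}
(\id\otimes\psi)(\Theta_{\pi\otimes\kappa})=\Theta_\pi .
\end{equation}

By a \emph{weight vector} we mean a unit eigenvector $\xi\in\mc{H}_\pi$ of $\rho_\pi$, where $\pi\in\Irr(\GG)$. We denote its eigenvalue by $e^{y(\xi)}$ and put $\Phi(\xi)=\langle\xi,\Theta_\pi\xi\rangle$. Choosing the basis so that $\xi$ is its $j$-th vector, we find
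\[
\Phi(\xi)=\sum_ih(U_{i,j}^*uU_{i,j})=e^{\ii ty(\xi)}h(bu),\qquad\textnormal{where}\qquad b=\sum_i\rho_i^{\ii t}U_{i,j}^*U_{i,j}.
\]
Here $\|b\|\le1$, and by \eqref{eq:orth} the number $c_\pi=h(b)=\Tr(\rho_\pi^{-1+\ii t})/d_\pi$ does not depend on $\xi$. Thus
\[
|\Phi(\xi)-e^{\ii ty(\xi)}c_\pi|\le\delta .
\]
The average of $\Phi$ over a basis, with weights $\rho_j/d_\pi$, equals $h(P_\pi(u))=h(u)$, which has modulus at least $1-\delta$. Hence $1-2\delta\le|c_\pi|\le1$. For any two weight vectors $\xi,\xi'$ of the same representation we obtain
\begin{equation}\label{eq:Phi}
1-3\delta\le|\Phi(\xi)|\le1,\qquad\bigl|\Phi(\xi)\overline{\Phi(\xi')}-e^{\ii t(y(\xi)-y(\xi'))}\bigr|\le6\delta .
\end{equation}

\emph{Step 3: two coupled random walks.}
For each $\pi\in\Irr(\GG)$ fix a finite family of isometric intertwiners $w\colon\mc{H}_{\pi_w}\to\mc{H}_\pi\otimes\mc{H}_\kappa$, where $\pi_w\in\Irr(\GG)$, such that $\sum_www^*=\I$. Let $(e_k)$ be the chosen basis of $\mc{H}_\kappa$. For a weight vector $\xi\in\mc{H}_\pi$ put
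\[
p(w)=\frac{d_{\pi_w}}{d_\pi d_\kappa},\qquad p(w,k\mid\xi)=\frac{\rho_{\kappa,k}}{d_\kappa}\|w^*(\xi\otimes e_k)\|^2 .
\]
When the second number is positive, let $\xi_{w,k}\in\mc{H}_{\pi_w}$ be the normalization of $w^*(\xi\otimes e_k)$. It is a weight vector with $y(\xi_{w,k})=y(\xi)+\log\rho_{\kappa,k}$. We claim that
\begin{equation}\label{eq:three}
\sum_wp(w,k\mid\xi)=\frac{\rho_{\kappa,k}}{d_\kappa},\qquad
\sum_{w,k}p(w,k\mid\xi)\Phi(\xi_{w,k})=\Phi(\xi),\qquad
\sum_kp(w,k\mid\xi)=p(w).
\end{equation}
The first identity is immediate. The second follows from \eqref{eq:harm}, because $\Theta_{\pi\otimes\kappa}=\sum_ww\Theta_{\pi_w}w^*$. For the third, recall that $(ww^*)_{12}$ commutes with $U^\pi_{13}U^\kappa_{23}$, that is,
\[
U^{\pi*}_{13}(ww^*)_{12}U^\pi_{13}=U^\kappa_{23}(ww^*)_{12}U^{\kappa*}_{23}.
\]
Apply $\psi$ to the second leg. The last formula in \eqref{eq:basic} shows that $(\id\otimes\psi)(ww^*)$ intertwines $\pi$ with itself, so it is a scalar. Evaluating the state $\Tr(\rho_\pi\,\cdot\,)/d_\pi$ on it, we see that this scalar is $p(w)$. The claim follows.

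Now define a Markov chain $(\pi_n,\xi_n,\xi_n')_{n\ge0}$, whose states consist of an irreducible representation and two of its weight vectors. In the state $(\pi,\xi,\xi')$, first draw $w$ with probability $p(w)$. Then draw $k$ and $k'$ independently, with probabilities $p(w,k\mid\xi)/p(w)$ and $p(w,k'\mid\xi')/p(w)$, and move to $(\pi_w,\xi_{w,k},\xi'_{w,k'})$. This makes sense by the third identity in \eqref{eq:three}. By the second one, $\Phi(\xi_n)$ and $\Phi(\xi'_n)$ are martingales. By the first one, $k$ and $k'$ have the same law, so
\[
Z_n=y(\xi_n)-y(\xi_n')
\]
is a martingale as well. Its increments lie in a fixed finite subset of $[-L,L]\cap\log\Gamma$.

Suppose that the chain starts at the trivial representation. We check that $Z_n$ then has law $\nu_n$. The probabilities $p(w)$ do not involve the vectors. Hence, conditionally on the sequence $(w_1,w_2,\dotsc)$ of intertwiners drawn, the sequences $(\xi_n)$ and $(\xi_n')$ are independent, and each has transition probabilities $p(w_{n+1},k\mid\cdot)/p(w_{n+1})$. For $w$ and $\xi$ as above we have
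\[
\sum_k\frac{p(w,k\mid\xi)}{p(w)}|\xi_{w,k}\rangle\langle\xi_{w,k}|=\frac{1}{p(w)}w^*\Bigl(|\xi\rangle\langle\xi|\otimes\frac{\rho_\kappa}{d_\kappa}\Bigr)w,\qquad
\frac{1}{p(w)}w^*\Bigl(\frac{\rho_\pi}{d_\pi}\otimes\frac{\rho_\kappa}{d_\kappa}\Bigr)w=\frac{\rho_{\pi_w}}{d_{\pi_w}} .
\]
By induction, the conditional mean of the projection $|\xi_n\rangle\langle\xi_n|$ is $\rho_{\pi_n}/d_{\pi_n}$. Thus $y(\xi_n)$ and $y(\xi_n')$ are conditionally independent, both with law $\mu_{\pi_n}$. By \eqref{eq:sym}, $Z_n$ has conditional law $\nu_{\pi_n}$. Since $\pi_n$ has law $m_n$, equation \eqref{eq:nun} shows that $Z_n$ has law $\nu_n$.

\emph{Step 4: the martingale $Z_n$ is eventually constant.}
Start the chain in an arbitrary state. By \eqref{eq:Phi},
\[
\mathbb{E}|\Phi(\xi_n)-\Phi(\xi_0)|^2=\mathbb{E}|\Phi(\xi_n)|^2-|\Phi(\xi_0)|^2\le6\delta,
\]
and likewise for $\xi'_n$. By Doob's maximal inequality, with probability at least $1-192\delta>1/2$ both martingales stay within $1/4$ of their initial values at all times. On this event \eqref{eq:Phi} gives
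\[
|e^{\ii t(Z_n-Z_0)}-1|\le\tfrac12+12\delta<1\qquad(n\ge0).
\]
The sequence $t(Z_n-Z_0)$ starts at $0$ and has steps of size at most $1$, while $|e^{\ii x}-1|>1$ for $2\le|x|\le3$. So it never leaves $(-2,2)$. With $r=2/|t|$ we have shown that, from every initial state,
\[
\mathbb{P}\bigl(|Z_n-Z_0|\ge r\textnormal{ for some }n\bigr)\le\tfrac12 .
\]

Return to the chain started at the trivial representation. Applying the strong Markov property each time $Z_n$ has moved by at least $r$ since the previous such time, we get
\[
\mathbb{P}\Bigl(\sup_n|Z_n|>l(r+L)\Bigr)\le2^{-l}\qquad(l\in\NN).
\]
In particular the martingale $(Z_n)$ is bounded in $\LL^1$, so it converges almost surely to some $Z_\infty$, and $Z_\infty$ has an exponential moment. The increments of $(Z_n)$ belong to a finite set, hence almost surely $Z_n=Z_\infty$ for all large $n$. It follows that $Z_\infty\in\log\Gamma$, and that $\nu_n$ converges in total variation to the law of $Z_\infty$.
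\end{proof}

\begin{remark}\label{rem:products}
Let $q_k^2=e^{-k!}$ and $\GG=\prod_{k\ge1}\SU_{q_k}(2)^{\lceil q_k^{-2}\rceil}$, an infinite product of the kind used in \cite{KSExamples}. Then $\LL^\infty(\GG)$ is the tensor product of an abelian algebra and an infinite tensor product of type I factors. The formula for the invariant $T$ of such a product, recalled in \cite[Section 2.1]{KSExamples}, shows that $t\in T(\LL^\infty(\GG))$ if and only if $\sum_k(1-\cos(k!\,t))<\infty$. This is a proper subgroup of $\RR$, and it contains all the numbers $2\uppi\sum_k\epsilon_k/k!$ with $\epsilon_k\in\{0,1\}$. So condition (2) of Theorem B holds, while condition (1) does not.
\end{remark}

\section{Proof of Theorem C}\label{sec:C}

The first part will be obtained by evaluating the formula of Theorem A. The second rests on the following construction, in which $0<q<1$ is fixed.

\begin{proposition}\label{prop:twist}
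Let $\HH$ be a compact matrix quantum group and $t\in\RR$. There is a compact matrix quantum group $\HH_t$, with the same fusion rules and the same eigenvalues of the operators $\rho_\pi$ as $\SU_q(2)\times\HH$, such that
\[
\LL^\infty(\HH_t)\cong\B(\ell^2)\bar\otimes\bigl(\LL^\infty(\HH)\rtimes_{\sigma_t}\ZZ\bigr).
\]
\end{proposition}

\begin{proof}[Proof of Theorem C]
(1) Let $\KK=O_3^+$, which is of Kac type, and let $u_0,u_1,\dotsc$ be its irreducible representations. Choose $0<q<1$ with $q+q^{-1}=3$. There is a unitary monoidal equivalence between $\Rep\KK$ and $\Rep\SU_{-q}(2)$ \cite{BDV}. It sends $u_n$ to the irreducible representation whose operator $\rho$ has eigenvalues $q^{-n},q^{-n+2},\dotsc,q^n$. Let $\beta_n$ be the measure $\mu$ of this representation. It gives the point $(n-2l)\log q^{-1}$, where $0\le l\le n$, a mass proportional to $q^{2l}$. Therefore the translates of the measures $\beta_n$ by $-n\log q^{-1}$ form a tight family.

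Let $\WW=\KK^m\rtimes\ZZ_m$ be the semidirect product for the cyclic shift of the factors, so that $\Pol(\WW)=\Pol(\KK)^{\otimes m}\otimes\mathrm{C}(\ZZ_m)$ as an algebra. It is a compact matrix quantum group of Kac type. Consider the unitary tensor functors
\[
\Rep\WW\longrightarrow\Rep\KK^m\longrightarrow\Rep\bigl(\SU_{-q}(2)\times\KK^{m-1}\bigr)\longrightarrow\operatorname{Hilb}_f,
\]
which are the restriction, the above equivalence applied to the first factor, and the forgetful functor. By the Tannaka--Krein theorem \cite[Section 2.3]{NeshveyevTuset}, their composition defines a compact matrix quantum group $\GG$ with $\Rep\GG\simeq\Rep\WW$.

The operators $\rho$ are determined by the images of standard solutions of the conjugate equations under the fibre functor \cite[Section 2.2]{NeshveyevTuset}. The first arrow preserves standard solutions because both quantum groups are of Kac type, and the second because it is an equivalence. So for $\pi\in\Irr(\GG)$ the operator $\rho_\pi$ is that of the image of $\pi$ in $\Rep(\SU_{-q}(2)\times\KK^{m-1})$.

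The representations of $\WW$ induced from the representations $u_{n_1}\boxtimes\dotsb\boxtimes u_{n_m}$ of $\KK^m$ have matrix elements spanning $\Pol(\WW)$, and each of them restricts to the sum of the $m$ cyclic shifts of $u_{n_1}\boxtimes\dotsb\boxtimes u_{n_m}$. Also, the restriction of any representation of $\WW$ is equivalent to its own shift. Hence an irreducible representation of $\WW$ restricts to a multiple of the sum over one $\ZZ_m$-orbit, and every orbit occurs. All members of an orbit have the same quantum dimension. For $\pi\in\Irr(\GG)$ lying over the orbit of $(n_1,\dotsc,n_m)$ we conclude that
\[
\mu_\pi=\mu_{\overline\pi}=\frac1m\sum_{k=1}^m\beta_{n_k},\qquad
\nu_\pi([-R,R])=\frac{1}{m^2}\sum_{k,l=1}^m(\beta_{n_k}\otimes\beta_{n_l})\bigl(\{(x,y):|x-y|\le R\}\bigr).
\]
By tightness, the $m$ summands with $k=l$ tend to $1$ as $R\to\infty$, uniformly in $\pi$. For fixed $R$, the other summands tend to $0$ when all the differences $|n_k-n_l|$ with $k\neq l$ tend to infinity. Theorem A gives $h(z_\GG)=1/m$.

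(2) Let $\N=\LL^\infty(\HH)$, let $v$ be the canonical unitary in $\N\rtimes_{\sigma_t}\ZZ$, and let $(\lambda_s)_{s\in\RR}$ be the canonical unitaries in $\N\rtimes_\sigma\RR$. The continuous core of $\N\rtimes_{\sigma_t}\ZZ$ is $(\N\rtimes_\sigma\RR)\rtimes\ZZ$, where $\ZZ$ acts by the inner automorphism $\operatorname{Ad}(\lambda_t)$. It is therefore isomorphic to $(\N\rtimes_\sigma\RR)\bar\otimes\LL^\infty(\TT)$. The second factor is generated by $\lambda_tv^*$, which the dual action multiplies by $e^{-\ii st}$ at time $s$. So the flow of weights of $\LL^\infty(\HH_t)$ is the product of the flow of weights of $\N$ and the rotation of $\TT$ with angular speed $|t|$.

Take for $\HH$ a free unitary quantum group $U_F^+$ whose fundamental representation $\kappa$ is such that the eigenvalues of $\rho_\kappa\otimes\rho_\kappa$ generate a dense subgroup of $\RR_{>0}$. Then $\N$ is a factor of type $\mathrm{III}_1$ \cite[Appendix]{DFY}, so its flow of weights is trivial. For $t>0$ the flow of weights of $\LL^\infty(\HH_t)$ is transitive with period $2\uppi/t$, and this algebra is a factor of type $\mathrm{III}_\lambda$ with $\lambda=e^{-2\uppi/t}$. If $t'/t$ is irrational, the flow of weights of $\LL^\infty((\HH_t)_{t'})$ is an irrational linear flow on $\TT^2$. It is ergodic and not transitive, so we obtain a factor of type $\mathrm{III}_0$.
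\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twist}]
Put $\N=\LL^\infty(\HH)$ and let $\ZZ^2$ act on it by $\vartheta_{k,l}=\sigma_{(k-l)t/2}\circ\tau_{(k+l)t/2}$. Then $\vartheta_{k,l}(U_{i,j})=\rho_i^{\ii kt}\rho_j^{-\ii lt}U_{i,j}$, so
\begin{equation}\label{eq:theta}
\Delta\circ\vartheta_{k,l}=(\vartheta_{k,n}\otimes\vartheta_{n,l})\circ\Delta\qquad(k,l,n\in\ZZ).
\end{equation}
The algebra $A=\Pol(\SU_q(2))$ has a $\ZZ^2$-grading in which the standard generators $\alpha,\gamma$ have degrees $(1,1)$ and $(-1,1)$, and their adjoints have the opposite degrees. We have $\Delta(A_{k,l})\subseteq\sum_nA_{k,n}\otimes A_{n,l}$. The counit vanishes on $A_{k,l}$ unless $k=l$, and the Haar integral $h_q$ vanishes there unless $k=l=0$.

Let $v_{k,l}$ be the canonical unitaries in $\N\rtimes_\vartheta\ZZ^2$. Inside $\LL^\infty(\SU_q(2))\bar\otimes(\N\rtimes_\vartheta\ZZ^2)$ identify $a\in A_{k,l}$ with $a\otimes v_{k,l}$, and $x\in\Pol(\HH)$ with $\I\otimes x$. Then $ax=\vartheta_{k,l}(x)a$. The products $ax$ span a $*$-algebra $\mc{A}$, which as a vector space is $A\otimes\Pol(\HH)$. By \eqref{eq:theta} the two comultiplications respect the commutation relation, and so do the two counits. Hence $\mc{A}$ is a $*$-bialgebra. It is generated by the matrix elements of two unitary corepresentations with invertible conjugates, so $\mc{A}=\Pol(\HH_t)$ for a compact matrix quantum group $\HH_t$.

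As a coalgebra, $\mc{A}$ is the tensor product of its Hopf $*$-subalgebras $A$ and $\Pol(\HH)$. So the irreducible representations of $\HH_t$ are the tensor products of those of $\SU_q(2)$ and $\HH$, with the corresponding tensor products of the operators $\rho$. Characters of $\SU_q(2)$ lie in $\bigoplus_kA_{k,k}$, and characters of $\HH$ are fixed by $\vartheta_{k,k}=\tau_{kt}$. They therefore commute, and the fusion rules are those of $\SU_q(2)\times\HH$.

The Haar integral of $\HH_t$ is $ax\mapsto h_q(a)h(x)$. This is the restriction of the faithful normal state $h_q\otimes(h\circ E)$, where $E$ is the canonical conditional expectation of $\N\rtimes_\vartheta\ZZ^2$ onto $\N$. Thus $\LL^\infty(\HH_t)\cong\mc{A}''$.

To compute $\mc{A}''$ we use the standard identification $\LL^\infty(\SU_q(2))=\B(\ell^2(\ZZ_+))\bar\otimes\LL^\infty(\TT)$, see \cite[Section 4.1]{KSExamples}. Under it
\[
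\alpha=S^*\sqrt{\I-q^{2\mathbf{n}}}\otimes\I,\qquad\gamma=q^{\mathbf{n}}\otimes\zeta,
\]
where $S$ is the unilateral shift, $\mathbf{n}$ is the number operator and $\zeta$ is the identity function on $\TT$. Polar decomposition shows that $\mc{A}''$ is generated by
\[
S\otimes\I\otimes v_{1,1}^*,\qquad\I\otimes\zeta\otimes v_{-1,1},\qquad\I\otimes\I\otimes x\quad(x\in\N).
\]
Conjugation by the unitary $\sum_ne_{n,n}\otimes\I\otimes v_{n,n}$ turns these generators into
\[
S\otimes\I\otimes\I,\qquad\I\otimes\zeta\otimes v_{-1,1},\qquad\sum_ne_{n,n}\otimes\I\otimes\vartheta_{n,n}(x).
\]
Consequently $\mc{A}''\cong\B(\ell^2)\bar\otimes\bigl(\{\zeta\otimes v_{-1,1}\}\cup(\I\otimes\N)\bigr)''$. The second factor is the image of $\N\rtimes_{\vartheta_{-1,1}}\ZZ$ under the dual coaction, which is injective. Since $\vartheta_{-1,1}=\sigma_{-t}$, it is isomorphic to $\N\rtimes_{\sigma_t}\ZZ$.
\end{proof}

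\end{document}
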